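\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\ensuremath{\mathcal{C}}}
\newcommand{\cGC}{\ensuremath{\mathcal{GC}}}
\newcommand{\cQ}{\ensuremath{\mathcal{Q}}}
\newcommand{\cFQ}{\ensuremath{\mathcal{FQ}}}
\newcommand{\cS}{\ensuremath{\mathcal{S}}}
\newcommand{\cFS}{\ensuremath{\mathcal{FS}}}
\newcommand{\fA}{\ensuremath{\mathfrak{A}}}
\newcommand{\fB}{\ensuremath{\mathfrak{B}}}
\newcommand{\fD}{\ensuremath{\mathfrak{D}}}
\newcommand{\fE}{\ensuremath{\mathfrak{E}}}
\newcommand{\fT}{\ensuremath{\mathfrak{T}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tp}{\mathrm{tp}}

\title{Data-Complexity of Two-Variable Logics with Counting:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

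\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Pratt-Hartmann's
data-complexity bounds: over both finite and arbitrary structures,
satisfiability is NP-complete for the two-variable fragment with
counting, and conjunctive query-answering is co-NP-complete for its
guarded subfragment. The first bound follows from a switching argument
and Dickson's Lemma, the second from a single covering construction.

\vspace{0.2cm}

\noindent
{\bf Keywords: } counting quantifiers, data-complexity, Dickson's
Lemma, finite models.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Fix a sentence $\varphi$, representing background knowledge, and a
conjunctive query $\psi(\bar{y})$. Presented with a database $\Delta$
of ground literals, we may ask whether $\Delta$ is consistent with
$\varphi$, and whether the two together entail a given instance
$\psi(\bar{a})$. Each question has a variant in which only finite
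models are admitted. How hard are these questions when only $\Delta$
and $\bar{a}$ count as input?

Pratt-Hartmann~\cite{ph09} showed that the consistency questions are
in NP whenever $\varphi$ belongs to $\cC^2$, the two-variable fragment
with counting; that the entailment questions are in co-NP whenever
$\varphi$ belongs to its guarded subfragment, $\cGC^2$; and that both
bounds are attained. His proof of the first bound imports
from~\cite{ph05} a description, by linear inequalities, of the numbers
of elements of each kind that a model of $\varphi$ can have. His proof
of the second removes short cycles from models by two separate
constructions, and then rewrites the query in several stages.

Here we prove the same results more simply. The main observation is
that one need not know exactly which numbers of elements are possible.
We show that a locally consistent piece of a model can be installed in
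\emph{any} model having \emph{at least} as many elements of each kind.
The condition that such a model exists is downward closed, so, by
Dickson's Lemma, it amounts to finitely many comparisons with
constants. No inequalities are solved, no model is built from
numerical data, and the decidability of $\cC^2$ is not used. For
query-answering, one explicit product with a group removes all
unwanted cycles, after which it suffices to evaluate the original
query on the database with some small forests attached. Finite and
arbitrary models are treated together throughout. The theorems are
obtained exactly as stated in~\cite{ph09}, although our argument,
unlike the original one, does not by itself compute the constants just
mentioned from $\varphi$ (see Remark~\ref{rem:effective}).

The later treatments of $\cC^2$ and its relatives known to us continue
to rely on integer programming or Presburger arithmetic (see
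Pratt-Hartmann~\cite{ph10}, Kopczy\'nski and Tan~\cite{kt15}, Benedikt
{\em et al.}~\cite{bkt24} and, for data-complexity, Lukumbuzya {\em et
al.}~\cite{los24}). Many of our ingredients are nevertheless borrowed.
The normal form is that of Gr\"adel {\em et al.}~\cite{gor97}. Our
labels, histograms and colouring adapt the star-types, histograms and
chromatic structures of~\cite{ph05,ph09}. Exchanging 2-types and
overwriting a substructure with the data both occur in~\cite{ph09},
and switching is familiar from the theory of degree sequences
(Hakimi~\cite{hakimi62}). Covers obtained from groups without short
relations are due to Otto~\cite{otto04}, and were applied to finite
query-answering by Amarilli and Benedikt~\cite{ab15}. The use of
tree-shaped queries is standard in description logic (Horrocks and
Tessaris~\cite{ht00}, Glimm {\em et al.}~\cite{ghls08}), and also
appears in~\cite{ph09}. What we believe to be new is
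Lemma~\ref{lma:switch} with the resulting appeal to Dickson's Lemma,
and the adjustment to Otto's cover in Lemma~\ref{lma:cover}, which
keeps one copy of the data intact while unfolding the others.

\section{Preliminaries}
\label{sec:prelim}
A \emph{signature} is a finite set of unary and binary predicates. The
fragment $\cC^2$ consists of the formulas over such signatures which
use only the variables $x$ and $y$, where equality ($\approx$) and the
counting quantifiers $\exists_{\leq C}$, $\exists_{\geq C}$,
$\exists_{=C}$ are allowed. A \emph{guard} is an atom, possibly an
equality, containing both $x$ and $y$. The fragment $\cGC^2$ results
from restricting quantification, over either variable $u$, to the
following forms:
\begin{enumerate}
\item $\forall u \chi$ and $\exists u \chi$, where $\chi$ has at most
one free variable;
\item $\forall u(\gamma \rightarrow \chi)$, $Qu(\gamma \wedge \chi)$
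and $Qu\,\gamma$, where $\gamma$ is a guard and $Q$ is $\exists$ or a
counting quantifier.
\end{enumerate}
A \emph{positive conjunctive query} $\psi(\bar{y})$ is an
existentially quantified conjunction of unary and binary atoms,
without equality or constants, whose free variables are among
$\bar{y}$. It may use any number of variables.

\begin{definition}
Let $\Delta$ range over finite sets of ground, function-free literals,
and $\bar{a}$ over tuples of constants. The problem $\cS_\varphi$
asks, of an input $\Delta$, whether $\Delta \cup \{\varphi\}$ has a
model. The problem $\cQ_{\varphi,\psi(\bar{y})}$ asks, of an input
$(\Delta,\bar{a})$, whether every model of $\Delta \cup \{\varphi\}$
satisfies $\psi(\bar{a})$. Replacing `model' by `finite model' gives
the problems $\cFS_\varphi$ and $\cFQ_{\varphi,\psi(\bar{y})}$.
\end{definition}

We shall prove that $\cS_\varphi$ and $\cFS_\varphi$ are in NP for
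$\varphi$ in $\cC^2$ (Theorem~\ref{theo:sat}), that
$\cQ_{\varphi,\psi(\bar{y})}$ and $\cFQ_{\varphi,\psi(\bar{y})}$ are
in co-NP for $\varphi$ in $\cGC^2$ (Theorem~\ref{theo:query}), and
that these bounds are tight (Theorem~\ref{theo:hard}). An argument
containing the word `(finite)' is to be read twice, once with that
word throughout and once without it.

Structures are non-empty, and $A$ denotes the domain of $\fA$. We
write $\fA|_X$ for the substructure induced on $X$, and say that $\fD$
\emph{extends to} $\fA$ if $\fD = \fA|_D$. The \emph{1-type}
$\tp^\fA[a]$ is the set of literals in $x$ true of $a$. The
\emph{2-type} $\tp^\fA[a,b]$ is the set of literals in $x,y$ true of
$(a,b)$; we include equality literals, and allow $a=b$. A 2-type
$\tau$ determines the 1-types $\tp_1(\tau)$ and $\tp_2(\tau)$ of its
two arguments. We may modify a structure by giving a pair $(a,b)$ of
distinct elements any 2-type that contains $x \not\approx y$ and
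agrees with their 1-types. This affects no pair other than $(a,b)$ and
$(b,a)$.

\begin{remark}
\label{rem:structures}
We may take the data to be a structure. Fix a signature $\Sigma$
containing the predicates of $\varphi$ and $\psi$. Given an input with
$n$ constants, guess a model of $\Delta$ with at most $\max(n,1)$
elements, interpreting $\Sigma$ and all symbols of the input, and let
$\fD$ be its $\Sigma$-reduct. (A predicate outside $\Sigma$ need hold
only where $\Delta$ asserts it, so the guess has polynomial size.)
Every $\Sigma$-structure to which $\fD$ extends can be expanded to a
model of $\Delta$, with the constants interpreted as guessed.
Conversely, every model of $\Delta$ yields such a $\fD$ by restriction
to the named elements, or to any one element if $n=0$. For the two
upper bounds it therefore suffices to place the following problems in
NP.
\begin{description}
\item[(E1)] Given a finite $\Sigma$-structure $\fD$, does it extend to
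a (finite) model of $\varphi$?
\item[(E2)] Given also a tuple $\bar{a}$ from $D$, does $\fD$ extend
to a (finite) model of $\varphi$ in which $\psi[\bar{a}]$ is false?
\end{description}
\end{remark}

\section{The fragment $\cC^2$}
\label{sec:C2}
The aim of this section is to show that a small piece of a model can
be installed in any model with enough elements of the right kinds. We
begin by trading counting quantifiers for functions.

\begin{lemma}
\label{lma:normal}
For every $\cC^2$-sentence $\varphi$ over $\Sigma$ there is a sentence
$\varphi^*$, over a larger signature, of the form
\begin{equation*}
\forall x \forall y\, \alpha \wedge
\bigwedge_{1 \leq h \leq m} \forall x \exists_{=1} y\, f_h(x,y),
\end{equation*}
with $\alpha$ quantifier-free, $m \geq 1$ and the $f_h$ binary
predicates, such that the models of $\varphi$ are exactly the
$\Sigma$-reducts of the models of $\varphi^*$.
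\end{lemma}
\begin{proof}
Express all quantifiers by means of $\exists_{\geq C}$ with $C \geq
1$. Up to exchanging $x$ and $y$, an innermost quantified subformula
is $\exists_{\geq C} y\, \chi$, with $\chi$ quantifier-free. Replace
it by $p(x)$, where $p$ is new. Take new predicates $f_1,\ldots,f_C$,
require each to be the graph of a total function, and add the
universal closures of
\begin{align*}
p(x) & \rightarrow \bigwedge_{i} (f_i(x,y) \rightarrow \chi) \wedge
   \bigwedge_{i<j} \neg (f_i(x,y) \wedge f_j(x,y)),\\
(\neg p(x) \wedge \chi) & \rightarrow \bigvee_{i<C} f_i(x,y).
\end{align*}
These say that, where $p$ holds, the functions select $C$ distinct
witnesses, and where $p$ fails, $C-1$ of them exhaust the witnesses.
So they force $p(x) \leftrightarrow \exists_{\geq C} y\, \chi$, and
every structure has an expansion satisfying them. Repeat until what
remains of $\varphi$ is quantifier-free, take its universal closure,
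and collect the universal conjuncts. If $m=0$, add a dummy function.
\end{proof}

Fix $\varphi^*$, and enlarge its signature by $2m^2+1$ new unary
predicates, called \emph{colours}. All structures and types in this
section are over the enlarged signature. We write $f_h(a)=b$ if $f_h$
holds of $(a,b)$, and $a \to b$ if this is so for some $h$. The pair
$(a,b)$ is \emph{silent} if neither $a \to b$ nor $b \to a$.

In a substructure of a model, the functions $f_h$ become partial. We
compensate by having each element $a$ record the 2-types that it ought
to form with $f_1(a),\ldots,f_m(a)$.

\begin{definition}
\label{def:labelled}
A \emph{label} is an $m$-tuple of 2-types. A \emph{labelled structure}
is a model of $\forall x \forall y\, \alpha$ in which every $f_h$ is a
partial function, and every element $a$ carries a label
$(\lambda_1(a),\ldots,\lambda_m(a))$, such that, for all $a$, $b$ and
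$h$:
\begin{description}
\item[(L1)] $\tp_1(\lambda_h(a)) = \tp[a]$;
\item[(L2)] if $f_h(a)=b$, then $\lambda_h(a) = \tp[a,b]$;
\item[(L3)] if $b \to a$ and $\tp_2(\lambda_h(a)) = \tp[b]$, then
$f_h(a)=b$.
\end{description}
It is \emph{total} if every $f_h$ is total.
\end{definition}

Whether (L2) and (L3) hold for a pair $(a,b)$ depends only on the
label of $a$ and on $\tp[a,b]$, and both hold if the pair is silent.
Substructures of labelled structures are labelled structures.
Moreover, in any labelled structure,
\begin{equation}
\label{eq:twoStep}
u \to v \to w \ \text{ and } \ \tp[u] = \tp[w]
\quad \text{imply} \quad u = w.
\end{equation}
Indeed, if $w = f_h(v)$, then $\tp_2(\lambda_h(v)) = \tp[w] = \tp[u]$
by (L2), and so $f_h(v)=u$ by (L3).

\begin{lemma}
\label{lma:colour}
Every model of $\varphi^*$ becomes a total labelled structure under a
suitable choice of colours and labels.
\end{lemma}
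\begin{proof}
Form a graph by joining each element $b$ to those elements
$f_h(f_g(b))$ $(1 \leq g,h \leq m)$ which differ from $b$. Any $n$
vertices span at most $m^2 n$ edges, so every non-empty finite
subgraph has a vertex of degree at most $2m^2$. Removing that vertex
and using induction, we see that every finite subgraph has a proper
colouring with $2m^2+1$ colours. By compactness, so has the whole
graph. Interpret the colours accordingly, and then put $\lambda_h(a) =
\tp[a,f_h(a)]$. Conditions (L1) and (L2) are immediate. Under the
hypotheses of (L3), we have $f_h(a) = f_h(f_g(b))$ for some $g$, and
this element has the same colour as $b$. It therefore equals $b$.
\end{proof}

Let $\Lambda$ be the finite set of all labels. The \emph{histogram}
$H(\fA)$ of a labelled structure is the vector, indexed by $\Lambda$,
giving the (possibly infinite) number of elements with each label.
Vectors are compared coordinatewise.

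\begin{lemma}
\label{lma:switch}
Let $\fE$ be a finite labelled structure, and $\fA$ a total labelled
structure with $H(\fE) \leq H(\fA)$. Let $D \subseteq E$ be a
non-empty set on which all the $f_h^\fE$ are defined. Then $\fE|_D$
extends to a model of $\varphi^*$ of the same cardinality as $\fA$.
\end{lemma}
\begin{proof}
Renaming the elements of $A$, we may suppose that $E \subseteq A$, and
that each element of $E$ has the same label in both structures. By
(L1), it also has the same 1-type. We first modify $\fA$, keeping it a
total labelled structure with the same labels, until every $f_h^\fA$
extends $f_h^\fE$.

Call a pair of elements of $E$ \emph{settled} if it has the same
2-type in $\fE$ and $\fA$ and is not silent. Suppose that
\begin{equation*}
f_h^\fE(a) = b, \qquad f_h^\fA(a) = c, \qquad b \neq c.
\end{equation*}
We show how to increase the number of settled pairs. Writing $\mu =
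\lambda_h(a)$, we have $\tp^\fE[a,b] = \mu = \tp^\fA[a,c]$ by (L2).
Hence $\tp[b] = \tp[c]$. Also, $a=b$ if and only if $a=c$, so $a$, $b$
and $c$ are distinct.

\vspace{0.2cm}

\noindent
\emph{Case 1: $b \to a$ fails in $\fE$.} Then $c \to a$ fails in
$\fA$. Apply (L3) to the arrow $a \to b$ of $\fE$ and to the arrow $a
\to c$ of $\fA$. It follows that no entry $\tau$ in the label of $b$
or of $c$ has $\tp_2(\tau) = \tp[a]$. By (L2), then, $b \to a$ fails
in $\fA$ too.

Exchange $\tp^\fA[a,b]$ with $\tp^\fA[a,c]$. The only effect on the
functions is to exchange the values $b$ and $c$ at the argument $a$,
so they remain total functions. Conditions (L2) and (L3) hold for
$(a,b)$ and $(a,c)$, since each of these pairs inherits them from the
other. They hold vacuously for $(b,a)$ and $(c,a)$, by the preceding
paragraph.

\vspace{0.2cm}

\noindent
\emph{Case 2: $f_g^\fE(b) = a$ for some $g$.} Let $d = f_g^\fA(b)$. By
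(L2), $\tp^\fA[b,d] = \lambda_g(b) = \tp^\fE[b,a]$, and so
\begin{equation*}
\tp^\fA[d,b] = \mu = \tp^\fA[a,c].
\end{equation*}
Thus $\tp[d] = \tp[a]$, and $\fA$ has arrows in both directions
between $a$ and $c$, and between $d$ and $b$. We have $d \neq b$
because $\mu$ contains $x \not\approx y$, and $d \neq a$ because
$f_h^\fA(d) = b \neq c$. We also have $d \neq c$, since otherwise $a
\to c \to b$ would be a chain of elements of a single 1-type, contrary
to~\eqref{eq:twoStep}. Finally, $(a,b)$ and $(d,c)$ are silent in
$\fA$. For an arrow within either pair would produce one of the chains
\begin{equation*}
c \to a \to b, \qquad b \to a \to c, \qquad
b \to d \to c, \qquad c \to d \to b,
\end{equation*}
again contrary to~\eqref{eq:twoStep}.

Exchange $\tp^\fA[a,b]$ with $\tp^\fA[a,c]$, and $\tp^\fA[d,b]$ with
$\tp^\fA[d,c]$. Now $(a,b)$ and $(d,c)$ have type $\mu$, while $(a,c)$
and $(d,b)$ are silent. Each of the four elements forms the same
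2-type with its new partner as it did with its old one. So the
functions remain total functions, and (L2) and (L3) still hold.

\vspace{0.2cm}

In both cases, 1-types are unchanged and no new 2-type is realized, so
(L1) and $\forall x \forall y\, \alpha$ are preserved. The pair
$(a,b)$ is now settled. None of the altered pairs was settled before:
$f_h(a)=b$ held only in $\fE$; $f_h(a)=c$ held only in $\fA$; and, in
Case~2, $f_g(b)=d$ held only in $\fA$, while $(d,c)$ was silent there.
The number of settled pairs has thus increased. After at most $|E|^2$
steps, every $f_h^\fA$ extends $f_h^\fE$.

Since the $f_h^\fE$ are defined throughout $D$, we now have, for all
$u,v \in D$, that $f_h^\fA(u)=v$ if and only if $f_h^\fE(u)=v$.
Overwriting $\fA|_D$ with $\fE|_D$ therefore changes no function and
no 1-type. Every 2-type in the resulting structure is realized in
$\fA$ or in $\fE$, and so satisfies $\alpha$. This structure is the
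required model of $\varphi^*$.
\end{proof}

\section{Data-complexity of (finite) satisfiability for $\cC^2$}
\label{sec:dataC2}
For the upper bound we need one further fact, Dickson's
Lemma~\cite{dickson13}: \emph{if $\Lambda$ is finite, then every
subset of $\N^\Lambda$ has only finitely many minimal elements}. (An
infinite sequence of natural numbers has an infinite non-decreasing
subsequence. Applying this to each coordinate in turn shows that any
infinite set of vectors contains two comparable ones.)

\begin{theorem}
\label{theo:sat}
If $\varphi$ is a sentence of $\cC^2$, then $\cS_\varphi$ and
$\cFS_\varphi$ belong to {\rm NP}.
\end{theorem}
\begin{proof}
We solve problem (E1) of Remark~\ref{rem:structures}. With the
notation of Section~\ref{sec:C2}, let
\begin{equation*}
U = \{ v \in \N^\Lambda \mid v \leq H(\fA) \text{ for some (finite)
total labelled structure } \fA \},
\end{equation*}
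and let $F$ be the set of minimal elements of $\N^\Lambda \setminus
U$. Since $U$ is downward closed, a vector $v$ lies in $U$ if and only
if no $w \in F$ satisfies $w \leq v$. By Dickson's Lemma, $F$ is
finite. It does not depend on the input $\fD$, and so may be built
into the following procedure.
\begin{enumerate}
\item Guess a labelled structure $\fE$ with $D \subseteq E$ and $|E|
\leq (m+1)|D|$, checking the conditions of
Definition~\ref{def:labelled}.
\item Check that $\fD$ is the $\Sigma$-reduct of $\fE|_D$, and that
all the $f_h^\fE$ are defined on $D$.
\item Check, using $F$, that $H(\fE) \in U$.
\end{enumerate}
This takes polynomial time. If some run succeeds, then, by
Lemma~\ref{lma:switch}, $\fE|_D$ extends to a (finite) model of
$\varphi^*$. By Lemma~\ref{lma:normal}, $\fD$ extends to a (finite)
model of $\varphi$.

Conversely, suppose $\fD$ extends to a (finite) model of $\varphi$.
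Using Lemmas~\ref{lma:normal} and~\ref{lma:colour}, expand that model
to a total labelled structure $\fA$. The restriction $\fE$ of $\fA$ to
$D \cup f_1(D) \cup \cdots \cup f_m(D)$ passes all the checks.
\end{proof}

\begin{remark}
\label{rem:effective}
The theorem asserts that an algorithm exists for each fixed $\varphi$,
and for this the finiteness of $F$ is enough. Computing $F$ from
$\varphi$ is a further task, which includes deciding (finite)
satisfiability for $\cC^2$, since the zero vector lies in $F$ exactly
when $\varphi$ has no (finite) model. Algorithms obtained uniformly
from $\varphi$ are provided by the longer argument of~\cite{ph09}. On
the other hand, our proof uses almost nothing about the class of
models admitted. As the construction in Lemma~\ref{lma:switch} alters
no 1-type, `finite' could be replaced by any condition, decidable or
not, on the cardinalities of the domain and of the unary predicates in
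$\Sigma$.
\end{remark}

Both lower bounds come from the standard encoding of graph
3-colourability.

\begin{theorem}
\label{theo:hard}
There is a $\cGC^2$-sentence $\varphi$, without equality or counting
quantifiers, such that $\cS_\varphi = \cFS_\varphi$ is {\rm NP}-hard.
If $p$ is a unary predicate not in $\varphi$, then
$\cQ_{\varphi,\exists x p(x)}$ and $\cFQ_{\varphi,\exists x p(x)}$ are
{\rm co-NP}-hard.
\end{theorem}
\begin{proof}
Take $\varphi$ to be
\begin{equation*}
\forall x \bigvee_{1 \leq i \leq 3} c_i(x) \ \wedge \
\forall x \forall y \Big( e(x,y) \rightarrow
   \bigwedge_{1 \leq i \leq 3} \neg (c_i(x) \wedge c_i(y)) \Big).
\end{equation*}
As $\varphi$ is universal, $\cS_\varphi = \cFS_\varphi$. Given a
graph, regard its vertices as constants, and let $\Delta$ contain
$e(u,v)$ for each edge $uv$. A proper 3-colouring gives a finite model
of $\Delta \cup \{\varphi\}$. Conversely, any model gives a proper
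3-colouring: assign to $u$ the least $i$ such that $c_i(u)$ holds.
Finally, since $p$ may be interpreted as empty, $\exists x p(x)$ holds
in all (finite) models of $\Delta \cup \{\varphi\}$ exactly when there
are none.
\end{proof}

\section{The fragment $\cGC^2$}
\label{sec:GC2}
We next show that, as far as $\cGC^2$ is concerned, any structure may
be replaced by one that looks locally like the data with trees
attached, and that finiteness can be preserved.

The \emph{graph} of a structure $\fB$ joins two distinct elements if
some binary predicate relates them, in either order. For $D \subseteq
B$, let $G(\fB,D)$ be this graph without the edges having both ends in
$D$. A \emph{homomorphism} is a map preserving the truth of atoms;
such maps also preserve the truth of positive conjunctive queries.

\begin{lemma}
\label{lma:cover}
Suppose $\fD$ extends to $\fA$, and let $k \geq 1$. Then $\fD$ extends
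to a structure $\fB$, finite if $\fA$ is finite, such that:
\begin{enumerate}
\item[\textup{(i)}] there is a homomorphism $\rho: \fB \rightarrow
\fA$ which is the identity on $D$;
\item[\textup{(ii)}] $\fA$ and $\fB$ satisfy the same
$\cGC^2$-sentences;
\item[\textup{(iii)}] any set of at most $k$ elements induces in
$G(\fB,D)$ a forest, each component of which contains at most one
element of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take one generator for each unordered pair of distinct elements $a,b
\in A$, and denote it and its inverse by $s_{ab}$ and $s_{ba}$. We
need a group $\Gamma$ on these generators in which no non-empty
reduced word of length at most $2k$ equals $1$. If $A$ is infinite,
take the free group. If $A$ is finite, we follow the usual proof that
free groups are residually finite. Let $W$ be the finite set of
reduced words of length at most $2k$. Right multiplication by a
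generator is a partial injection of $W$ into itself; extend it to a
permutation of $W$, and let $\Gamma$ be generated by these
permutations, acting on the right. A non-empty word $w \in W$ moves
the empty word to $w$, so $w \neq 1$ in $\Gamma$.

For distinct $a,b \in A$, define $t_{ab}: \Gamma \rightarrow \Gamma$
by
\begin{equation*}
t_{ab}(g) =
\begin{cases}
g & \text{if $a,b \in D$ and $g = 1$},\\
g s_{ab}^2 & \text{if $a,b \in D$ and $g = s_{ab}^{-1}$},\\
g s_{ab} & \text{otherwise.}
\end{cases}
\end{equation*}
This is right multiplication by $s_{ab}$, except that, for $a,b \in
D$, the values at $1$ and $s_{ab}^{-1}$ are exchanged. So $t_{ab}$ is
a permutation, and its inverse is $t_{ba}$.

Let $B = A \times \Gamma$ and $\rho(a,g) = a$. For all distinct $a,b$
and all $g$, declare $(a,g)$ and $(b,t_{ab}(g))$ to be \emph{linked};
this relation is symmetric. Give each $u \in B$ the 1-type of
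$\rho(u)$, give each linked pair $(u,v)$ the 2-type of
$(\rho(u),\rho(v))$, and let no binary predicate hold of any other
pair of distinct elements. Identify $d \in D$ with $(d,1)$. Any two of
these elements are linked, so $\fB|_D = \fD$, and (i) holds.

For (ii), let $N(u)$ consist of $u$ and the elements linked to it.
Then $\rho$ maps $N(u)$ bijectively onto $A$. We show by induction on
the $\cGC^2$-formula $\chi$ that
\begin{equation*}
\fB \models \chi[u,v] \quad \text{iff} \quad
\fA \models \chi[\rho(u),\rho(v)]
\qquad (u \in B,\ v \in N(u)).
\end{equation*}
Atoms and Boolean connectives are immediate. If $x$ has the value $u$,
a guard confines $y$ to $N(u)$. Hence $\rho$ maps the witnesses (or
counterexamples) for a guarded quantifier on $y$ in $\fB$ bijectively
onto those in $\fA$; quantifiers on $x$ are symmetric. For an
unguarded quantifier, applied to a formula with at most one free
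variable, use the inductive hypothesis with $u=v$, and the
surjectivity of $\rho$.

If (iii) fails, then $G(\fB,D)$ contains a cycle, or a path between
distinct elements of $D$, say $u_0,\ldots,u_l$, with $1 \leq l \leq
k$. Write $u_i = (a_i,g_i)$. In either case, $g_0 = g_l$. Consecutive
elements are linked and not both in $D$, so the first clause in the
definition of $t_{ab}$ is never used. Therefore
\begin{equation*}
s_{a_0a_1}^{e_1} s_{a_1a_2}^{e_2} \cdots s_{a_{l-1}a_l}^{e_l} = 1
\qquad \text{for some } e_1,\ldots,e_l \in \{1,2\}.
\end{equation*}
For $0<i<l$, the elements $u_{i-1}$ and $u_{i+1}$ are distinct members
of $N(u_i)$, whence $a_{i-1} \neq a_{i+1}$. Adjacent factors thus
involve different generators. So the word is reduced, non-empty and of
length at most $2k$, contrary to the choice of $\Gamma$.
\end{proof}

\section{Data-complexity of (finite) query-answering for $\cGC^2$}
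\label{sec:dataGC2}
In the structure provided by Lemma~\ref{lma:cover}, a query can see
only the data and some small trees. The presence of such trees can be
expressed with two variables, which allows us to apply
Theorem~\ref{theo:sat}.

\begin{definition}
A \emph{pattern} is a finite structure $\fT$ whose graph is a forest,
with one distinguished element, its \emph{root}. It \emph{matches at}
$a$ in $\fA$ if some homomorphism $\fT \rightarrow \fA$ sends the root
to $a$.
\end{definition}

\begin{lemma}
\label{lma:pattern}
For every pattern $\fT$ there is a $\cC^2$-formula $\theta_\fT(x)$
which defines, in any structure, the set of elements at which $\fT$
matches.
\end{lemma}
\begin{proof}
We use induction on $|T|$. Take the conjunction of the following: the
atoms in $x$ true of the root $t$; for each child $t'$ of $t$, the
formula $\exists y (\beta(x,y) \wedge \theta_{\fT'}(y))$, where
$\beta$ is the conjunction of the atoms true of $(t,t')$, and $\fT'$
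is the subtree rooted at $t'$; and, for each component $\fT'$ not
containing $t$, rooted arbitrarily, the sentence $\exists x\,
\theta_{\fT'}(x)$. Here $\theta_{\fT'}(y)$ is $\theta_{\fT'}(x)$ with
$x$ and $y$ exchanged throughout.
\end{proof}

\begin{theorem}
\label{theo:query}
If $\varphi$ is a sentence of $\cGC^2$ and $\psi(\bar{y})$ is a
positive conjunctive query, then $\cQ_{\varphi,\psi(\bar{y})}$ and
$\cFQ_{\varphi,\psi(\bar{y})}$ belong to {\rm co-NP}.
\end{theorem}
\begin{proof}
We solve problem (E2) of Remark~\ref{rem:structures}. Let $k$ be the
number of variables of $\psi$, counting both $\bar{y}$ and the bound
variables. Let $\fT$ range over the patterns of signature $\Sigma$
with at most $k+1$ elements; up to isomorphism, there are finitely
many. Take a new unary predicate $q_\fT$ for each, and put
\begin{equation*}
\varphi' \ = \ \varphi \wedge \bigwedge_{\fT}
   \forall x (q_\fT(x) \leftrightarrow \theta_\fT(x)).
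\end{equation*}
This $\cC^2$-sentence does not depend on the input $(\fD,\bar{a})$.

Given an expansion $\fD'$ of $\fD$ by the predicates $q_\fT$, form a
$\Sigma$-structure $\fD^\sharp$ as follows. Start with $\fD$ and, for
each $\fT$ and each $d$ satisfying $q_\fT$, add the elements and atoms
of a fresh copy of $\fT$, identifying its root with $d$.

\begin{claim}
The structure $\fD$ extends to a \textup{(}finite\textup{)} model of
$\varphi$ in which $\psi[\bar{a}]$ is false if and only if, for some
expansion $\fD'$,
\begin{enumerate}
\item[\textup{(a)}] $\fD'$ extends to a \textup{(}finite\textup{)}
model of $\varphi'$, and
\item[\textup{(b)}] $\fD^\sharp \not\models \psi[\bar{a}]$.
\end{enumerate}
\end{claim}

The theorem follows from the claim. We guess $\fD'$, and verify (a) by
the procedure of Theorem~\ref{theo:sat}. We check (b) by trying all
assignments to the variables of $\psi$. Since $k$ is fixed and
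$\fD^\sharp$ has $O(|D|)$ elements, this takes polynomial time.

To prove the claim, suppose first that $\fD$ extends to a (finite)
model $\fA$ of $\varphi$ with $\fA \not\models \psi[\bar{a}]$. Expand
$\fA$ to a model of $\varphi'$, and let $\fD'$ be the restriction of
this expansion to $D$. Then (a) holds. Each pattern attached to an
element $d$ matches at $d$ in $\fA$, so there is a homomorphism
$\fD^\sharp \rightarrow \fA$ which is the identity on $D$. This gives
(b).

Conversely, assume (a) and (b). Let $\fA$ be the $\Sigma$-reduct of
the model in (a), and take $\fB$ and $\rho$ from
Lemma~\ref{lma:cover}. Then $\fD$ extends to $\fB$, which is a
(finite) model of $\varphi$. Suppose, for contradiction, that $\fB
\models \psi[\bar{a}]$. Then $\fB|_X \models \psi[\bar{a}]$ for some
set $X$ of at most $k$ elements, including those of $\bar{a}$.

Consider a component $Y$ of the forest induced by $X$ in $G(\fB,D)$.
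It has at most one element in $D$, so no edge within $Y$ was deleted
in forming $G(\fB,D)$, and the graph of $\fB|_Y$ is a tree. If $Y$
contains some $d \in D$, then $\fB|_Y$, rooted at $d$, is a pattern,
and $\rho$ shows that it matches at $d$ in $\fA$. Otherwise, add to
$\fB|_Y$ an isolated root of which no predicate holds. The resulting
pattern matches at every element of $\fA$, and in particular at some
$d \in D$. In either case, by the definition of $\varphi'$, the
pattern is attached to $d$ in $\fD^\sharp$. We thus obtain a
homomorphism $\fB|_Y \rightarrow \fD^\sharp$ which is the identity on
$Y \cap D$.

The union of these maps is a homomorphism $\fB|_X \rightarrow
\fD^\sharp$, because an atom true in $\fB|_X$ has its arguments either
in a single component or in $D$, and $\fB|_D = \fD$. This homomorphism
fixes $\bar{a}$. Hence $\fD^\sharp \models \psi[\bar{a}]$,
contradicting (b).
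\end{proof}

The guardedness of $\varphi$ was used only to pass from $\fA$ to
$\fB$. It cannot be dispensed with: for $\cC^2$, both query-answering
problems are in general undecidable (Pratt-Hartmann~\cite{ph09},
Theorem~3).

\end{document}
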